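\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Coro}[Thm]{Corollary}
\theoremstyle{remark}
\newtheorem{Rem}[Thm]{Remark}
\newcommand{\PP}{\mathbb P}
\newcommand{\EE}{\mathbb E}
\newcommand{\bP}{\mathbf P}
\newcommand{\bE}{\mathbf E}
\newcommand{\N}{\mathbb N}
\newcommand{\ind}[1]{\mathbf 1_{\{#1\}}}
\newcommand{\wb}{\overline}
\newcommand{\eps}{\varepsilon}
\newcommand{\sF}{\mathsf F}
\newcommand{\sS}{\mathsf S}
\newcommand{\fs}{\mathfrak s}

\begin{document}

\title[Pinning models with heavy-tailed disorder]{Disorder relevance and sharp critical point shift for pinning models with heavy-tailed disorder}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
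We study the pinning of a renewal process with tail index $\alpha\in(0,1)$ by i.i.d.\ weights $1+\beta\omega_n$ that are only assumed to be integrable. Put $\gamma=1/(1-\alpha)$. We prove that (i) under a mild regularity condition on the renewal law, arbitrarily weak disorder shifts the critical point if and only if an explicit series diverges, which for a pure power law with $\alpha<1/2$ means $\EE[\omega_+^\gamma\log_+\omega]=\infty$; (ii) the criterion conjectured by Lacoin and Sohier for stable environments is sufficient for a shift but not necessary; and (iii) in the marginal $\gamma$-stable model the shift is $\exp(-(\mathfrak C+o(1))\beta^{-\gamma/2})$, with an explicit constant $\mathfrak C$.
\end{abstract}

\subjclass[2020]{Primary 60K35, 82B44; secondary 60G70, 60K05}
\keywords{Pinning model, disorder relevance, heavy tails, renewal process, regular variation, multiple-stable process, Derrida--Retaux equation}
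\maketitle

\section{Introduction and main results}

\subsection{Background}
The pinning model describes a renewal process that collects a random reward at each renewal time. It has a localization transition, and it is a standard test case for the question whether arbitrarily weak disorder changes a phase transition \cite{G}. One says that disorder is \emph{relevant} if it moves the critical point at every positive strength.

For weights with light tails the answer is known. Following the predictions in \cite{DHV} and the work in \cite{A,T,AZ,DGLT,GLT}, Berger and Lacoin \cite{BL} proved that disorder is relevant exactly when $\sum_nu(n)^2=\infty$, where $u$ is the renewal mass function. They also found the logarithmic asymptotics of the shift in the marginal case, where the renewal has tail index $\alpha=1/2$.

Much less is known when the weights have infinite variance. Lacoin and Sohier \cite{LS} considered weights with a power tail of index $p\in(1,2)$. They showed that disorder is relevant for $\alpha>1-1/p$ and irrelevant for $\alpha<1-1/p$; scaling limits in the first case were recently obtained by Gomez \cite{Go}. Two problems were left open on the marginal line $\alpha=1-1/p$.

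The first is to find a necessary and sufficient condition for relevance. In \cite[Section 2.5.1]{LS} it is conjectured that the condition is divergence of $\sum_nu(n)^p$. The second is to find the size of the shift $h_c(\beta)$ at small disorder strength $\beta$. Lacoin \cite{La} proved $h_c(\beta)\ge\exp(-A\beta^{-2p})$, suggested that $\exp(-A\beta^{-p})$ could be the true order, and pointed out the lack of a method for a matching upper bound. The upper bound in \cite{LS} says only that $h_c(\beta)$ vanishes faster than every power of $\beta$.

We solve both problems, and both answers differ from the predicted ones. We treat the first problem for general integrable weights. Our starting point is an idea that Bai and Wang \cite{BW} used for extremes of multiple-stable processes; see Remark \ref{rem:BW}.

\subsection{The pinning model}
Let $\tau=\{0=\tau_0<\tau_1<\cdots\}$ be a recurrent renewal process with law $\bP$ and
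\[
K(n):=\bP(\tau_1=n)=L(n)n^{-1-\alpha},\quad n\in\N,
\]
where $\alpha\in(0,1)$ and $L>0$ is slowly varying. By \cite[Theorem B]{Do},
\begin{equation}\label{eq:u}
u(n):=\bP(n\in\tau)\sim\frac{\alpha\sin(\pi\alpha)}{\pi}\,\frac{n^{\alpha-1}}{L(n)}.
\end{equation}
We set
\[
\gamma:=\frac1{1-\alpha},\qquad\kappa:=\gamma-1=\alpha\gamma .
\]
Let $\omega,\omega_1,\omega_2,\dots$ be i.i.d.\ and non-degenerate under $\PP$, with $\omega\ge-1$ and $\EE\omega=0$. For $\beta\in[0,1)$ write $\xi=1+\beta\omega$ and $\xi_n=1+\beta\omega_n$. The partition function and the free energy are
\[
Z_n=Z_n^{\beta,h}:=\bE\Big[\prod_{i\in\tau\cap[1,n]}e^h\xi_i\,;\ n\in\tau\Big],\qquad
\sF(\beta,h):=\lim_{n\to\infty}\frac{\EE\log Z_n}{n}=\sup_{n}\frac{\EE\log Z_n}{n},
\]
the last equality being due to superadditivity. It is standard \cite{G} that $0\le\sF(\beta,h)\le\sF(0,h)$, that $\sF(0,h)=0$ for $h\le0$, and that $\sF(0,h)=h^{1/\alpha+o(1)}$ as $h\downarrow0$. The critical point is
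\[
h_c(\beta):=\inf\{h:\sF(\beta,h)>0\}\ge0 .
\]
Disorder is \emph{relevant} if $h_c(\beta)>0$ for all $\beta\in(0,1)$, and \emph{irrelevant} if $h_c(\beta)=0$ for all small $\beta$.

\subsection{Main results: a criterion for relevance and the marginal shift}
The criterion involves the series
\begin{equation}\label{eq:S}
\sS:=\sum_{n\ge1}u(n)^2+\sum_{n\ge1}u(n)^\gamma\,\EE\big[\omega^\gamma;\ \omega>1/u(n)\big].
\end{equation}
In one direction we use the condition
\begin{equation}\label{eq:reg}
\inf\{L(m)/L(n):\ n\le m\le n^2\}>0 .
\end{equation}
It holds whenever $L$ is comparable to a nondecreasing function or to a real power of $\log n$.

\begin{Thm}\label{thm:1}
\begin{enumerate}[(i)]
\item If $\sS=\infty$, then disorder is relevant.
\item Suppose that $\sS<\infty$ and that \eqref{eq:reg} holds. Then for all small $\beta$,
\[
h_c(\beta)=0\qquad\text{and}\qquad\sF(\beta,h)=h^{1/\alpha+o(1)}\quad\text{as }h\downarrow0 .
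\]
Condition \eqref{eq:reg} is not needed if $\alpha=1/2$, or if $\EE\omega_+^p<\infty$ for some $p>\gamma$.
\end{enumerate}
\end{Thm}

Evaluating \eqref{eq:S} with the help of \eqref{eq:u} gives the following.

\begin{Coro}\label{cor}
\begin{enumerate}[(i)]
\item Let $\alpha<1/2$ and $L(n)\sim C(\log n)^{\rho/\gamma}$ with $\rho\in\mathbb R$. Then disorder is irrelevant if and only if
\[
\EE[\omega^\gamma\Psi(\omega);\ \omega>3]<\infty,\qquad\text{where}\quad
\Psi(x)=\begin{cases}(\log x)^{1-\rho},&\rho<1,\\ \log\log x,&\rho=1,\\ 1,&\rho>1.\end{cases}
\]
\item Let $\PP(\omega>x)\sim Cx^{-p}$ with $p\in(1,2)$. Then, whatever $L$ is, disorder is relevant if and only if $\alpha\ge1-1/p$.
\end{enumerate}
\end{Coro}

By part (ii), divergence of $\sum_nu(n)^p$ does imply relevance, as conjectured in \cite{LS}. The converse is false: for $\alpha=1-1/p$ and $L(n)\sim\log n$ the series converges and disorder is relevant.

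Our second theorem concerns the marginal model of \cite{La}.

\begin{Thm}\label{thm:2}
Let $\alpha\in(0,1/2)$, and assume that $K(n)\sim C_Kn^{-1-\alpha}$ and $\PP(\omega>x)\sim C_\omega x^{-\gamma}$ with $C_K,C_\omega>0$. Then
\[
\lim_{\beta\downarrow0}\beta^{\gamma/2}\log h_c(\beta)=-\frac{\alpha\pi}{\sqrt{2C_\omega c_u^\gamma}},\qquad\text{where}\quad c_u:=\frac{\alpha\sin(\pi\alpha)}{\pi C_K}.
\]
\end{Thm}

\subsection{Comments}
The following remarks explain the method and its origins.

\begin{Rem}\label{rem:BW}
The $k$-th term in the expansion of $Z_n$ in powers of $\beta$ is a $k$-linear form in heavy-tailed variables, with renewal coefficients. Bai and Wang \cite[Section 4]{BW} determine the extremes of a related family of multilinear forms in two steps. The tuples with a large product fill a hyperbolic region, whose volume carries a factor $(\log)^{k-1}/(k-1)!$. A first moment over the whole region overcounts, because some tuples occur only in very large clumps around one rare sub-tuple. Once a side constraint removes these, a Poisson approximation gives the exact constant.

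We use the same two steps. Our side constraint is that two peaks are linked only if \emph{each} of them outweighs the gap between them. The hyperbolic volume appears in \eqref{eq:hyp} and, for $k=2$, in \eqref{eq:hyp2}. The new difficulty is that all orders $k$ contribute at once, so the constraint has to be imposed scale by scale. The proof of Theorem \ref{thm:1} is organized around the same constraint, which is the restriction $\omega>1/u(n)$ in \eqref{eq:S}.
\end{Rem}

\begin{Rem}\label{rem:heur}
Here is a heuristic derivation of the constant; it is not used in the proofs. Put
\begin{equation}\label{eq:eps}
\eps:=C_\omega(c_u\beta)^\gamma ,
\end{equation}
and say that a cluster of peaks with weight $w$ has size $\gamma\log(c_uw)$. Two clusters of sizes $y_1,y_2>m$ at distance $e^m$ act as one cluster of size $y_1+y_2-m$. Let $f_m(y)e^{-y}$ be the density per site of clusters of size $y$ with gaps below $e^m$. Then one expects
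\[
\partial_mf_m(y)=\int_m^yf_m(y')f_m(y+m-y')\,dy',\qquad f_0\equiv\eps .
\]
In the variable $y-m$ this is the equation that Derrida and Retaux \cite{DR} obtained for a hierarchical toy model of depinning. Its exponential solutions appear in their paper; see also \cite{HMP}. Here $f_m(y)=Ae^{B(y-m)}$ with $A'=AB$ and $B'=A$. Thus $B=\sqrt{2\eps}\tan(m\sqrt{\eps/2})$, which blows up at $m_*=\pi/\sqrt{2\eps}$. Theorem \ref{thm:2} says that $\log h_c(\beta)\sim-\alpha m_*$.
\end{Rem}

\begin{Rem}
Several other ingredients come from earlier work. Size-biasing along one trajectory goes back to Birkner \cite{Bi}, and was used for this model in \cite{LS}. Lemma \ref{lem:deloc} rests on the fractional moment method of \cite{DGLT}. Pairs of peaks, with a threshold on their minimum, were used in \cite{La}. Lemma \ref{lem:stopped} is in the spirit of the results of Junk \cite{J} and Junk and Lacoin \cite{JL} on the moment of order $1+2/d$ of directed polymers. The functional in Section \ref{sec:irr} is modelled on the moment that locates the critical point of the Derrida--Retaux recursion \cite{CEGM}. A logarithmic moment condition on small jumps is known to be sufficient for solving the stochastic heat equation with L\'evy noise \cite{BCL}.
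\end{Rem}

\begin{Rem}
We do not know whether \eqref{eq:reg} can always be dropped. It can matter only if $\alpha<1/2$, $\EE\omega_+^\gamma<\infty$ and all higher moments are infinite. In particular, it plays no role in the problem posed in \cite{LS}.
\end{Rem}

\emph{Outline.} Section \ref{sec:pre} gives two finite-volume criteria. The two parts of Theorem \ref{thm:1} are proved in Sections \ref{sec:rel} and \ref{sec:irr}, and the two bounds of Theorem \ref{thm:2} in Sections \ref{sec:up} and \ref{sec:low}.

\section{Preliminary results}\label{sec:pre}

\subsection{Renewal estimates and the spine}
Unless stated otherwise, the positive constants $c,C$ do not depend on $\beta$; they need not be the same at each occurrence. For regular variation we refer to \cite{BGT}. For real $x\ge1$ let $\wb K(x):=\bP(\tau_1\ge x)$ and $\wb u(x):=\sup_{n\ge x}u(n)$. Then $\wb u(n)\sim u(n)$. By \eqref{eq:u} and Karamata's theorem,
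\begin{equation}\label{eq:basic}
x\,\wb u(x)\wb K(x)\asymp1,\qquad \bP(\tau_r>x)\le r\,\bE\min(\tau_1/x,1)\le C_0\,r\wb K(x).
\end{equation}
If $\phi$ is concave and nondecreasing on $[0,\infty)$ with $\phi(0)=0$, then
\begin{equation}\label{eq:conc}
\phi(x+y)\le\phi(x)+\phi(y),\qquad\phi(ax)\le a\phi(x)\quad\text{for }a\ge1 .
\end{equation}

Let $\mu$ be the law of $\xi$. The \emph{spine} is the sequence of points $\tau_1,\tau_2,\dots$, carrying i.i.d.\ marks $\tilde\xi_1,\tilde\xi_2,\dots$ with law $x\,\mu(dx)$, independent of $\tau$. We also write $\PP$ for its law. The \emph{weight} of a finite set $I$ of indices is
\[
Y(I):=\sum_{k\ge1}\ \sum_{i_1<\cdots<i_k\text{ in }I}\ \prod_{l=1}^k(\tilde\xi_{i_l}-1)_+\prod_{l=1}^{k-1}u(\tau_{i_{l+1}}-\tau_{i_l}).
\]
For $\ell\ge1$, cut the spine at every gap of length at least $\ell$, and call the pieces \emph{$\ell$-runs}. Let $Y_\ell=Y_\ell^{(1)},Y_\ell^{(2)},\dots$ be their weights, and let $g_i$ be the gap that follows the $i$-th run. Both sequences are i.i.d., and they are independent of each other. Each $g_i$ has the law of $\tau_1$ given $\tau_1\ge\ell$. Note that $Y_1=(\tilde\xi_1-1)_+$.

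For $\ell'>\ell$, the first $\ell'$-run consists of $G:=\min\{i:g_i\ge\ell'\}$ consecutive $\ell$-runs. The variable $G$ is geometric with mean $\wb K(\ell)/\wb K(\ell')$. Sorting the terms of $Y_{\ell'}$ by the $\ell$-runs they visit gives
\begin{equation}\label{eq:merge}
Y_{\ell'}\le\sum_{k\ge1}\ \sum_{1\le i_1<\cdots<i_k\le G}\ \prod_{l=1}^kY_\ell^{(i_l)}\prod_{l=1}^{k-1}\wb u(g_{i_l}+\cdots+g_{i_{l+1}-1}).
\end{equation}

\subsection{A criterion for localization}

\begin{Lem}\label{lem:loc}
Let $\beta\le1/2$, let $N\ge2$ be an integer, and let $t\ge1/\wb u(N)$. If $\PP(Y_N>t)\le1/16$, then
\[
\sF(\beta,h)\ge\frac{ch}{t}-\frac{C\log N}{N},\qquad h\in[0,1].
\]
\end{Lem}

\begin{proof}
Take $r=\lfloor c_1N/t\rfloor$. By \eqref{eq:basic} we may fix $c_1\in(0,1)$ so that $r\wb K(N)$ and $\bP(\tau_r>N)$ are both at most $2^{-9}$. If $r=0$, the claim follows from $\sF\ge0$. Otherwise let $U$ be uniform on $\{N+1,\dots,2N\}$ and independent of $\tau$, and set
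\[
\mathcal R:=\{U+\tau_i:0\le i<r\},\qquad W:=\bE\prod_{n\in\mathcal R}\xi_n,\qquad W':=\bE\Big[\prod_{n\in\mathcal R}\xi_n;\ \tau_{r-1}\le N\Big].
\]
Under the probability measure $W\,d\PP$, the environment is obtained by sampling $\mathcal R$ and size-biasing the marks on it. Up to translation, the marked set $\mathcal R$ is a copy of the first $r$ points of the spine.

Let $\mathcal R'$ be an independent copy of $\mathcal R$. For $n_1<\cdots<n_k$ we have
\[
\bP(n_1,\dots,n_k\in\mathcal R')\le\frac rN\prod_{l<k}u(n_{l+1}-n_l).
\]
Hence, under $W\,d\PP$, the conditional mean of $W$ given $\mathcal R$ and its marks is
\[
\bE'\prod_{n\in\mathcal R\cap\mathcal R'}\xi_n\le\bE'\prod_{n\in\mathcal R}\big(1+(\xi_n-1)_+\ind{n\in\mathcal R'}\big)\le1+\frac rNY(\{1,\dots,r\}).
\]
This exceeds $2$ with probability at most $\PP(Y_N>t)+r\wb K(N)\le1/8$. Markov's inequality gives $\EE[W;W\le16]\ge3/4$, and therefore $\PP(W\ge1/2)\ge1/64$. Since $\EE(W-W')\le2^{-9}$, we get $\PP(W'\ge1/4)\ge1/128$.

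Considering the trajectories $\{0,4N\}$ and $\{0\}\cup\mathcal R\cup\{4N\}$, we have
\[
Z_{4N}\ge\tfrac12K(4N)\qquad\text{and}\qquad Z_{4N}\ge\tfrac12e^{hr}NW'\min_{N\le n\le3N}K(n)^2 .
\]
Thus $4N\sF(\beta,h)\ge\EE\log Z_{4N}\ge hr/128-C\log N$.
\end{proof}

\subsection{A criterion for delocalization}
A \emph{pattern} is a finite sequence $(x_1,g_1,x_2,\dots,g_{k-1},x_k)$, $k\ge1$, of marks $x_l>0$ and gaps $g_l\in\N$. A marked subset of $\N$ \emph{contains} this pattern if it has points $n_1<\cdots<n_k$, not necessarily consecutive, with marks $x_l$ and with $n_{l+1}-n_l=g_l$. Let $\Lambda$ be the measure that, on patterns with $k$ marks, is the product of $\mu^{\otimes k}$ and counting measure on the gaps. Thus $\Lambda(\mathcal C)$ is the mean number of patterns from $\mathcal C$ that start at a given site of the environment $(\xi_n)$.

\begin{Lem}\label{lem:deloc}
There is $N_0$, depending only on $K$, with the following property. Let $\mathcal C$ be a measurable set of patterns, and let $q$ be the probability that the first $r$ points of the spine contain a pattern from $\mathcal C$. If an integer $N\ge N_0$ satisfies
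\[
6N\Lambda(\mathcal C)\le1\qquad\text{and}\qquad q\ge r\wb K(N)\log^3N,
\]
then $h_c(\beta)\ge\wb K(2N)/2$.
\end{Lem}

\begin{proof}
Put $h=\wb K(2N)/2$, $\theta=1-1/\log N$, $M=\lceil\log^2N\rceil$ and $Z_0=1$. Let
\[
\Sigma:=\sum_{0\le j<2N}Z_j=\sum_{i\ge0}e^{hi}\,\bE[\xi_{\tau_1}\cdots\xi_{\tau_i};\ \tau_i<2N].
\]
We first show that $\EE(h\Sigma)^\theta\to0$ as $N\to\infty$, uniformly in the other parameters. Since $\bP(\tau_i<2N)\le(1-2h)^i$, we have $h\EE\Sigma\le2$.

Let $\mathcal B$ be the event that $(\xi_n)_{n\le2N}$ contains $M$ patterns from $\mathcal C$ on disjoint sets of sites. A union bound gives $\PP(\mathcal B)\le(2N\Lambda(\mathcal C))^M\le3^{-M}$. Divide the spine into consecutive groups of $r$ points, and let $H$ be the index of the $M$-th group that contains a pattern from $\mathcal C$. It is a sum of $M$ independent geometric variables with mean $1/q$. The factor $\xi_{\tau_1}\cdots\xi_{\tau_i}$ turns $\tau_1,\dots,\tau_i$ into the beginning of a spine. On $\mathcal B^c\cap\{\tau_i<2N\}$ this spine has $i<rH$. Therefore
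\[
h\,\EE[\Sigma;\mathcal B^c]\le h\sum_{i\ge0}e^{hi}\PP(i<rH)\le\EE e^{hrH}-1\le(1-hr/q)^{-M}-1 .
\]
This tends to $0$, because $hr/q\le\log^{-3}N$. By H\"older's inequality,
\[
\EE(h\Sigma)^\theta\le(h\,\EE[\Sigma;\mathcal B^c])^\theta+2\,\PP(\mathcal B)^{1-\theta}\to0 .
\]

Now let $z_n:=\EE Z_n^\theta$. For $n\ge k$, decompose $Z_n$ according to the last renewal before $k$ and the renewal that follows it. Using \eqref{eq:conc} and $\EE\xi^\theta\le1$, we obtain
\[
z_n\le\rho_k\max_{i<n}z_i,\qquad\rho_k:=e^h\sum_{j<k}z_j\sum_{i\ge k-j}K(i)^\theta .
\]
Potter's bounds give $\sum_i\min(i,N)K(i)^\theta\le CN^2K(N)^\theta\le CNh^\theta$ for large $N$. H\"older's inequality gives $\sum_{j<2N}z_j\le(2N)^{1-\theta}\EE\Sigma^\theta\le C\,\EE\Sigma^\theta$. Hence
\[
\frac1N\sum_{k=N+1}^{2N}\rho_k\le\frac{e^h}N\sum_{j<2N}z_j\sum_{i\ge1}\min(i,N)K(i)^\theta\le C\,\EE(h\Sigma)^\theta .
\]
For large $N$ some $\rho_k$ is therefore at most $1$. Then $(z_n)$ is bounded, and $\sF(\beta,h)=0$ by Jensen's inequality.
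\end{proof}

\section{Disorder relevance, $\sS=\infty$}\label{sec:rel}
Here we prove Theorem \ref{thm:1}(i), with $\beta\in(0,1)$ fixed. The main point is the implication
\begin{equation}\label{eq:goal3}
h_c(\beta)=0\quad\Longrightarrow\quad\sum_nu(n)^\gamma\,\EE[\omega^\gamma;\ \omega>1/u(n)]<\infty .
\end{equation}
We attach a number to each way of selecting peaks on the spine. Lemma \ref{lem:stopped} bounds this number when $h_c(\beta)=0$, and Lemma \ref{lem:grow} makes it grow from one scale to the next.

\subsection{Selection rules}
A \emph{word} is a sequence $(g_1,x_1,\dots,g_k,x_k)$, $k\ge0$, of gaps and marks. Let $\Lambda_0$ be the measure on words given, for each $k$, by the product of $\mu^{\otimes k}$ and counting measure. The empty word has mass one.

A \emph{rule of length $r$} is a measurable function of the marks $\tilde\xi_1,\dots,\tilde\xi_r$ alone. It either fails or selects a possibly empty set $I=\{i_1<\cdots<i_k\}\subset\{1,\dots,r\}$. Its \emph{output} is the word with $g_l=\tau_{i_l}-\tau_{i_{l-1}}$ and $x_l=\tilde\xi_{i_l}$, where $i_0=0$. The possibly defective law of the output has a density $w$ with respect to $\Lambda_0$. We call $\int w^\gamma d\Lambda_0\in[0,\infty]$ the \emph{value} of the rule. The rule that always selects the empty set has value $1$.

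A rule is \emph{stopped} if it never selects the empty set, and if for each $I$ the event that it selects $I$ depends only on the marks up to $\max I$. Restarting a stopped rule after its last selected point produces independent outputs.

\begin{Lem}\label{lem:stopped}
If some stopped rule has value greater than $1$, then $h_c(\beta)>0$.
\end{Lem}

\begin{proof}
Let $r$ be the length of the rule. Choose $M$ so that, with $\mathcal W=\{1/M\le w\le M\}$, we have $D:=\int_{\mathcal W}w^\gamma d\Lambda_0\in(1,\infty)$. Let $\lambda$ be the mean of $\log w$ under the probability measure $D^{-1}w^\gamma\mathbf 1_{\mathcal W}\,d\Lambda_0$. Let $\mathcal E_k\subset\mathcal W^k$ consist of the $k$-tuples on which the sum of the values of $\log w$ is within $k^{2/3}$ of $k\lambda$. By Chebyshev's inequality,
\[
p_k:=\Lambda_0^{\otimes k}(\mathcal E_k)=D^ke^{-\gamma\lambda k+o(k)},\qquad
q_k:=\int_{\mathcal E_k}w^{\otimes k}\,d\Lambda_0^{\otimes k}=D^ke^{-\kappa\lambda k+o(k)}.
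\]
Since $\kappa=\alpha\gamma$, we have $q_k=p_k^\alpha D^{k/\gamma}e^{o(k)}$. As $q_k\le1$, the limit of $k^{-1}\log p_k$ is negative.

Let $\mathcal C_k$ be the set of patterns made of an arbitrary mark followed by the concatenation of a tuple from $\mathcal E_k$. Then $\Lambda(\mathcal C_k)\le p_k$. Running the rule $k$ times after the first point shows that the first $kr+1$ points of the spine contain a pattern from $\mathcal C_k$ with probability at least $q_k$. For $N=\lfloor1/(6p_k)\rfloor$ and large $k$,
\[
(kr+1)\wb K(N)\log^3N=p_k^\alpha e^{o(k)}\le q_k .
\]
So Lemma \ref{lem:deloc} applies.
\end{proof}

Let $N(r)$ be the least positive integer with $4C_0r\wb K(N(r))\le1$, and let $t(r):=1/\wb u(N(r))$. Both functions are nondecreasing, and $N(r)$ is regularly varying with index $1/\alpha$. By \eqref{eq:basic}, $\bP(\tau_{2r}\le N(r))\ge1/2$ and $t(r)\asymp N(r)/r$. Put
\[
p(x):=\EE[\xi;\ \xi>x],\qquad\nu(r,x):=r\,t(r)^{-\kappa}\,\EE[\xi^\gamma;\ \xi>x].
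\]
Clearly
\begin{equation}\label{eq:nu}
\nu(r,x)\ge rp(x)\,(x/t(r))^\kappa .
\end{equation}

\begin{Lem}\label{lem:grow}
There is $c_2>0$ with the following property. Suppose that a rule of length $r$ has value at least $D\in(0,\infty)$, and that $rp(x)\le1$. Then there exist
\begin{enumerate}[(a)]
\item a stopped rule with value at least $c_2\nu(r,x)D$;
\item a rule of length $3r$ with value at least $(1-\gamma rp(x))D+c_2\nu(r,x)D^2$.
\end{enumerate}
\end{Lem}

\begin{proof}
We may assume $p(x)>0$.

(a) Apply the given rule to the first $r$ points. Then select also the first of the next $r$ points whose mark exceeds $x$, and fail if there is none. This is a stopped rule. Its second stage is independent of the first and succeeds with probability $s=1-(1-p(x))^r\ge rp(x)/2$. The output has density
\[
w(\mathbf w)\,s\,Q(g\mid\mathbf w)\,\frac{y\ind{y>x}}{p(x)}
\]
at the word $(\mathbf w,g,y)$, where $Q(\cdot\mid\mathbf w)$ is the conditional law of the new gap. Given all the marks, this gap is a sum of at most $2r$ renewal increments that are independent of $\mathbf w$. So $Q(\cdot\mid\mathbf w)$ gives mass at least $1/2$ to $[1,N(r)]$. H\"older's inequality yields $\sum_gQ(g\mid\mathbf w)^\gamma\ge2^{-\gamma}N(r)^{-\kappa}$. The value is thus at least $4^{-\gamma}Dr^\gamma N(r)^{-\kappa}\EE[\xi^\gamma;\xi>x]\ge c_2\nu(r,x)D$.

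(b) Modify the rule in (a). If the second stage finds no point, keep the output of the first stage. If it finds one, apply the given rule once more to the $r$ points that follow. The law of the output is the sum of $(1-p(x))^rw\,d\Lambda_0$ and the image, under concatenation, of the product of the laws of two outputs. Concatenation preserves the reference measures once the lengths of the two words are fixed, and $(\sum_ia_i)^\gamma\ge\sum_ia_i^\gamma$ for $a_i\ge0$. So the value is at least $(1-p(x))^{\gamma r}D+c_2\nu(r,x)D^2$. Bernoulli's inequality finishes the proof.
\end{proof}

\subsection{Proof of Theorem \ref{thm:1}(i)}

\begin{proof}[Proof of \eqref{eq:goal3}]
Assume $h_c(\beta)=0$, so that all stopped rules have value at most $1$. If $p(x)>0$, apply Lemma \ref{lem:grow}(a) to the empty rule of length $r=\lfloor1/p(x)\rfloor$. With \eqref{eq:nu} this gives
\begin{equation}\label{eq:apriori}
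\big(x/t(\lfloor1/p(x)\rfloor)\big)^\kappa\le2/c_2 .
\end{equation}
Fix $M$ with $M^\kappa>2\gamma/c_2$, and set $x_j:=Mt(3^j)$ and $\nu_j:=\nu(3^j,x_j)$. Since $t$ is nondecreasing, \eqref{eq:apriori} forces $3^jp(x_j)\le1$. Moreover $\gamma3^jp(x_j)\le c_2\nu_j/2$ by \eqref{eq:nu}.

Define $D_0=1$ and $D_{j+1}=D_j+\frac12c_2\nu_jD_j^2$. By Lemma \ref{lem:grow} and induction, there is a rule of length $3^j$ with value at least $D_j$, and $c_2\nu_jD_j\le1$. Hence $D_{j+1}\le\frac32D_j$, and
\[
\frac1{D_j}-\frac1{D_{j+1}}\ge\frac{c_2\nu_j}3 .
\]
It follows that $\sum_j\nu_j<\infty$. In particular $\EE\omega_+^\gamma<\infty$.

By regular variation there is $j_0$ such that $\beta/u(n)\ge x_j$ whenever $j$ is large and $N(3^{j+j_0})<n\le N(3^{j+j_0+1})$. For such $n$,
\[
\EE[\omega^\gamma;\ \omega>1/u(n)]\le\beta^{-\gamma}\EE[\xi^\gamma;\ \xi>x_j].
\]
The sum of $u(n)^\gamma$ over these $n$ is $O(3^jt(3^j)^{-\kappa})$ as $j\to\infty$. They therefore contribute $O(\nu_j)$ to the series in \eqref{eq:goal3}, which converges.
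\end{proof}

It remains to treat the case $\sum_nu(n)^2=\infty$. The main theorem of \cite{BL} states that the critical point is then positive for the weights $e^{b\eta_n}/\EE e^{b\eta_n}$, for every $b>0$, whenever the $\eta_n$ are i.i.d., centered, of unit variance and with all exponential moments. The weights $\xi_n':=\EE[\xi_n\mid\ind{\omega_n>0}]$ take two distinct positive values and have mean one, so they are of this form. By the conditional Jensen inequality, their free energy is at least $\sF(\beta,h)$. Hence $h_c(\beta)>0$. Together with \eqref{eq:goal3}, this proves Theorem \ref{thm:1}(i).\qed

\section{Disorder irrelevance, $\sS<\infty$}\label{sec:irr}
We turn to Theorem \ref{thm:1}(ii). Since $\sS<\infty$, we have $\alpha\le1/2$ and $\EE\omega_+^\gamma<\infty$. Put
\[
q_j:=\wb K(2^j),\qquad T_j:=1/\wb u(2^j),\qquad X_j:=Y_{2^j}/T_j .
\]
We shall show that, for small $\beta$,
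\begin{equation}\label{eq:goal4}
\PP(X_j>1)\le1/16\quad\text{for all }j\ge0 .
\end{equation}
This is enough. Indeed, Lemma \ref{lem:loc} then gives $\sF(\beta,h)\ge ch\,\wb u(2^j)-Cj2^{-j}$ for all $j\ge1$ and $h\in[0,1]$. Choosing $2^j\asymp h^{-1/\alpha-\delta}$ with $\delta>0$ arbitrarily small, we get $\sF(\beta,h)\ge h^{1/\alpha+o(1)}$. The reverse bound is $\sF(\beta,h)\le\sF(0,h)$.

\subsection{A Lyapunov functional}
If $\alpha<1/2$ and $\EE\omega_+^p<\infty$ for some $p\in(\gamma,2)$, let $\vartheta:=p-1$. Otherwise let $\vartheta:=\kappa\le1$. Define
\[
\psi(x):=\min(x,x^\vartheta),\qquad\Phi_j(x):=\sum_{i\ge j}\frac{q_j}{q_i}\,\psi\Big(\frac{xT_j}{T_i}\Big).
\]
The series converges, because $1/(q_iT_i)\asymp2^iu(2^i)^2$ is summable. These functions satisfy \eqref{eq:conc}, and
\begin{equation}\label{eq:Phi}
\Phi_j(x)=\psi(x)+\frac{q_j}{q_{j+1}}\,\Phi_{j+1}\Big(\frac{xT_j}{T_{j+1}}\Big).
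\end{equation}
Write $x\oplus y:=(1+x)(1+y)-1$.

\begin{Lem}\label{lem:Phi}
There is $C_1$ such that, for all $j\ge0$ and $x,y\ge0$,
\begin{align*}
\psi(x\oplus y)&\le\psi(x)+\psi(y)+C_1\psi(x)\psi(y),\\
\Phi_j(x\oplus y)&\le\Phi_j(x)+\Phi_j(y)+C_1\big(\Phi_j(x)\psi(y)+\psi(x)\Phi_j(y)\big).
\end{align*}
\end{Lem}

\begin{proof}
Assume $y\le x$, and let $\phi$ be $\psi$ or $\Phi_j$. If $y\le1$, then $\phi(x\oplus y)\le(1+y)\phi(x)+\phi(y)$ and $y=\psi(y)$, so both claims hold.

If $y>1$, then $\phi(x\oplus y)\le\phi(x)+\phi(y)+\phi(xy)$ and $\psi(xy)=\psi(x)\psi(y)$. It remains to prove $\Phi_j(xy)\le Cy^\vartheta\Phi_j(x)$. This is trivial for $\vartheta=1$, so let $\vartheta<1$. With $\mathsf c_i:=T_i^{-\vartheta}/q_i$ we have
\[
H_j(x):=\mathsf c_jx^{-\vartheta}\Phi_j(x)=\sum_{i\ge j}\mathsf c_i\min(1,xT_j/T_i)^{1-\vartheta}.
\]
As $H_j$ is nondecreasing, it suffices to show that $H_j(x^2)\le CH_j(x)$.

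Let $k\ge0$ and $i\in\{j+3k,j+3k+1,j+3k+2\}$. Then $\mathsf c_i\le C\mathsf c_{j+k}$. For $\vartheta=\kappa$ this follows from \eqref{eq:reg}, since $\mathsf c_i\asymp L(2^i)^{-\gamma}$. For $\vartheta>\kappa$ it holds because $\mathsf c_i$ is regularly varying in $2^i$ with a negative index. Next, Potter's bounds give $T_i/T_j\ge c(T_{j+k}/T_j)^2$, and so
\[
\min(1,x^2T_j/T_i)\le C\min(1,xT_j/T_{j+k}).
\]
Summing over $i$ and $k$ gives the claim.
\end{proof}

\begin{Lem}\label{lem:init}
As $\beta\downarrow0$, $\EE\Phi_0(X_0)\to0$.
\end{Lem}

\begin{proof}
We have $\EE\Phi_0(X_0)=\sum_iq_i^{-1}\EE[(1+\beta\omega_+)\psi(\beta\omega_+/T_i)]$. By dominated convergence, it suffices that this is finite for $\beta=1$. Since $q_i^{-1}\asymp2^i/T_i$, the sum for $\beta=1$ is at most
\[
C\sum_nu(n)^2+C\sum_n\EE\min\big\{(u(n)\omega_+)^2,(u(n)\omega_+)^{1+\vartheta}\big\}.
\]
If $\vartheta>\kappa$ or $\vartheta=1$, the last series is at most $\EE\omega_+^{1+\vartheta}\sum_nu(n)^{1+\vartheta}<\infty$. If $\vartheta=\kappa<1$, Karamata's theorem gives, for $x>0$,
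\[
\sum_{n:\,u(n)x\le1}(u(n)x)^2\le C\big(1+\#\{n:u(n)x>1\}\big)\le C+C\sum_{n:\,u(n)x>1}(u(n)x)^\gamma .
\]
So in this case the series is at most $C(1+\sS)$.
\end{proof}

\subsection{Proof of \eqref{eq:goal4}}
Let $I_j:=\EE\Phi_j(X_j)$ and $J_j:=\EE\psi(X_j)\le I_j$. Fix $j$, and let $S_n$ be the $\oplus$-sum of $n$ independent copies of $X_j$. In \eqref{eq:merge}, with $\ell=2^j$ and $\ell'=2^{j+1}$, each factor $\wb u(\cdot)$ is at most $1/T_j$. Hence
\[
X_{j+1}\le S_G\,T_j/T_{j+1},
\]
where $G$ is independent of $(S_n)$ and geometric with mean $\bar g:=q_j/q_{j+1}\le C$.

Lemma \ref{lem:Phi} and induction on $n$ give
\[
1+C_1\EE\psi(S_n)\le(1+C_1J_j)^n,\qquad\EE\Phi_j(S_n)\le nI_j(1+C_1J_j)^{n-1}.
\]
For $z\ge1$ close to $1$ we have $\EE[Gz^{G-1}]=\bar g\,(1-(\bar g-1)(z-1))^{-2}$. So if $J_j$ is below a small constant, then $\EE\Phi_j(S_G)\le\bar gI_j(1+CJ_j)$. Using \eqref{eq:Phi} and $S_G\ge S_1$, we obtain
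\[
I_{j+1}\le\frac{\EE\Phi_j(S_G)-\EE\psi(S_G)}{\bar g}\le I_j+J_j\Big(CI_j-\frac1{\bar g}\Big).
\]
Thus there is $\delta_0\in(0,1/16)$, independent of $j$ and $\beta$, such that $I_j\le\delta_0$ implies $I_{j+1}\le I_j$. By Lemma \ref{lem:init}, $I_0\le\delta_0$ for small $\beta$. Then $\PP(X_j>1)\le J_j\le\delta_0$ for all $j$.\qed

\section{Critical point shift, upper bound}\label{sec:up}
From now on the assumptions of Theorem \ref{thm:2} are in force, $\eps$ is given by \eqref{eq:eps}, and limits are taken as $\beta\downarrow0$ unless indicated otherwise. This section proves
\begin{equation}\label{eq:goal5}
\limsup_{\beta\downarrow0}\sqrt\eps\log h_c(\beta)\le-\alpha\pi/\sqrt2 .
\end{equation}
We bound the law of $Y_\ell$ by a power law whose two parameters follow the flow of Remark \ref{rem:heur}.

Set $\phi_t(x):=\min(x/t,1)$, $R:=\beta^{-1/(1-\kappa)}$ and $k_\ell:=\ell^\alpha\wb K(\ell)\asymp1$. We say that $\mathrm{UB}(m,A,B)$ holds if, with $\ell=e^m$ and $\theta=\kappa-\gamma B$,
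\begin{equation}\label{eq:UB}
k_\ell\,\EE\phi_t(Y_\ell/\ell^{1/\gamma})\le\gamma c_u^{-\gamma}A\int_0^\infty\phi_t(x)x^{-1-\theta}dx\quad\text{for all }t\ge R .
\end{equation}
The integral equals $t^{-\theta}/(\theta(1-\theta))$.

\begin{Prop}\label{prop:up}
Fix $a,a',s,z>0$ and $b\ge0$ such that
\[
z>as\,e^{(b+z)s},\qquad ezs<1,\qquad a'>\frac{a\,e^{(b+z)s}}{1-ezs}.
\]
Then for small $\beta$ and all $m\ge0$,
\[
\mathrm{UB}(m,a\eps,b\sqrt\eps)\quad\Longrightarrow\quad\mathrm{UB}\big(m+s/\sqrt\eps,\ a'\eps,\ (b+z)\sqrt\eps\big).
\]
\end{Prop}

\subsection{An estimate for long gaps}
Let $c_*:=C_K\Gamma(1-\alpha)/\alpha$. Then $\tau_n/n^{1/\alpha}$ converges in law to a variable $\mathcal S$ with $\EE e^{-\lambda\mathcal S}=e^{-c_*\lambda^\alpha}$, and
\begin{equation}\label{eq:stable}
\EE\mathcal S^{-\alpha}=\frac1{\Gamma(\alpha)}\int_0^\infty\lambda^{\alpha-1}e^{-c_*\lambda^\alpha}d\lambda=\frac1{c_*\Gamma(1+\alpha)}=\frac{c_u}\alpha .
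\end{equation}

\begin{Lem}\label{lem:gaps}
Let $g_1,g_2,\dots$ be the gaps between $\ell$-runs, and let $v_d:=\ell^{1/\gamma}\,\wb u(g_1+\cdots+g_d)$. Uniformly in $\ell\ge1$,
\[
\EE v_d\le Cd^{-1/\kappa}\quad\text{for all }d,\qquad\EE v_d^\kappa\le(1+o(1))\frac{k_\ell c_u^\gamma}{\alpha d}\quad\text{as }d\to\infty .
\]
\end{Lem}

\begin{proof}
As $x\to\infty$ we have $k_\ell\,\PP(g_1/\ell>x)\sim(C_K/\alpha)x^{-\alpha}$, uniformly in $\ell$. So the Laplace transform $\varphi_\ell$ of $g_1/\ell$ satisfies $k_\ell(1-\varphi_\ell(\lambda))\sim c_*\lambda^\alpha$ as $\lambda\downarrow0$, uniformly in $\ell$. Since also $g_1\ge\ell$, we get $\varphi_\ell(\lambda)\le e^{-c\lambda^\alpha}$ for all $\lambda>0$.

For $S=(g_1+\cdots+g_d)/\ell$ and $p>0$,
\[
\EE S^{-p}=\frac1{\Gamma(p)}\int_0^\infty\lambda^{p-1}\varphi_\ell(\lambda)^d\,d\lambda .
\]
With $p=1/\gamma$ this is at most $Cd^{-1/\kappa}$. With $p=\alpha$, rescale $\lambda$ by $(k_\ell/d)^{1/\alpha}$. Dominated convergence and \eqref{eq:stable} then give $\EE S^{-\alpha}\sim k_\ell c_u/(\alpha d)$, uniformly in $\ell$. Both claims now follow from $\wb u(x)\sim c_ux^{-1/\gamma}$ and $g_1+\cdots+g_d\ge d$.
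\end{proof}

\subsection{Proof of Proposition \ref{prop:up}}
Write $\ell=e^m$, $\Delta=s/\sqrt\eps$, $\ell'=\ell e^\Delta$ and $D=\Delta/\gamma$. Let $\theta=\kappa-\gamma b\sqrt\eps$ and $\zeta=\gamma z\sqrt\eps$, so that $\zeta D=zs$. In the notation of \eqref{eq:merge}, $\EE G=e^{\alpha\Delta}k_\ell/k_{\ell'}$.

\smallskip\emph{Step 1: heavy and light runs.}
Put
\[
X_i:=Y_\ell^{(i)}/\ell^{1/\gamma},\qquad P_i:=X_i\ind{X_i>R},\qquad\eta:=\EE\min(X_1,R).
\]
Then $\EE[X_i\mid P_i]\le P_i+\eta$. By \eqref{eq:UB}, $\eta\le C\eps R^{1-\theta}\le C\eps/\beta\to0$. Moreover,
\begin{equation}\label{eq:P}
\EE\phi_t(P_1)\le\lambda\int_1^\infty\phi_t(x)x^{-1-\theta}dx\quad\text{for all }t>0,\qquad\lambda:=\frac{\gamma c_u^{-\gamma}a\eps}{k_\ell(1-R^{\theta-1})}.
\end{equation}
Indeed, for $t\ge R$ the interval $(0,1)$ carries at most a fraction $R^{\theta-1}$ of the integral in \eqref{eq:UB}. For $t\le R$, the left side of \eqref{eq:P} is constant and the right side is nonincreasing in $t$.

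Since $\phi_t(vx)=\phi_{t/v}(x)$, we may apply \eqref{eq:P} to one factor at a time. Computing the volume of the hyperbolic region $\{x_1\cdots x_k\le x/v\}\subset[1,\infty)^k$ in logarithmic coordinates, we get for $v>0$
\begin{equation}\label{eq:hyp}
\EE\phi_t(vP_1\cdots P_k)\le\lambda^kv^\theta\int_v^\infty\phi_t(x)\,\frac{\log^{k-1}(x/v)}{(k-1)!}\,x^{-1-\theta}dx .
\end{equation}

\smallskip\emph{Step 2: links through light runs.}
For $i<i'$ define
\begin{align*}
v(i,i')&:=\ell^{1/\gamma}\,\wb u(g_i+\cdots+g_{i'-1})\,\ind{g_i,\dots,g_{i'-1}<\ell'},\\
V(i,i')&:=\sum_{n\ge0}\eta^n\sum_{i=i_0<\cdots<i_{n+1}=i'}\ \prod_{l=0}^nv(i_l,i_{l+1}).
\end{align*}
Let $V_d:=V(1,1+d)$, which vanishes unless $d<G$. As $1/\kappa>1$, we have $\sum_{0<i<d}(i(d-i))^{-1/\kappa}\le Cd^{-1/\kappa}$. So Lemma \ref{lem:gaps} and independence give
\begin{equation}\label{eq:V}
\EE[V_d-v(1,1+d)]\le C\eta\,d^{-1/\kappa},\qquad\EE V_d\le Cd^{-1/\kappa}.
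\end{equation}
Put $V_d^*:=\max(V_d,e^{-D})\ind{d<G}\ge V_d$. We claim that
\begin{equation}\label{eq:Xi}
\Xi:=\sum_{d\ge1}\EE(V_d^*)^\theta\le(1+o(1))\,e^{bs}k_\ell c_u^\gamma\Delta .
\end{equation}
First, $(V_d^*)^\theta\le e^{bs}(V_d^*)^\kappa\le e^{bs}(V_d^\kappa+e^{-\alpha\Delta}\ind{d<G})$, and the last term contributes $O(1)$ to $\Xi$. Next, \eqref{eq:conc}, Jensen's inequality and \eqref{eq:V} give $\EE V_d^\kappa\le\EE v_d^\kappa+C\eta^\kappa/d$. By Lemma \ref{lem:gaps}, the sum of this over $d\le e^{\alpha\Delta}$ is at most $(1+o(1))k_\ell c_u^\gamma\Delta$. Finally, H\"older's inequality gives
\[
\EE V_d^\kappa\le(\EE V_d)^\kappa\,\PP(G>d)^{1-\kappa}\le Cd^{-1}e^{-(1-\kappa)d/\EE G},
\]
whose sum over $d>e^{\alpha\Delta}$ is $O(1)$. This proves \eqref{eq:Xi}. By the assumption on $z$, for small $\beta$,
\begin{equation}\label{eq:zeta}
\lambda\Xi\le(1+o(1))\gamma\sqrt\eps\,as\,e^{bs}\le\zeta e^{-\zeta D}.
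\end{equation}

\smallskip\emph{Step 3: chains of heavy runs.}
Take the conditional expectation of \eqref{eq:merge} given $(P_i)$ and $(g_i)$, and expand the products of the factors $P_i+\eta$. This bounds the conditional mean of $Y_{\ell'}/\ell^{1/\gamma}$ by
\[
\eta\sum_{i\le G}H_i^++\sum_{k\ge1}\ \sum_{i_1<\cdots<i_k}H_{i_1}^-H_{i_k}^+\prod_{l=1}^kP_{i_l}\prod_{l=1}^{k-1}V(i_l,i_{l+1}),
\]
where
\[
H_i^+:=1+\eta\sum_{i'>i}V(i,i'),\qquad H_i^-:=\ind{i\le G}+\eta\sum_{i'<i}\ind{i'\le G}V(i',i).
\]
The factors in each term are independent, because they involve disjoint sets of gaps and runs. We have $H_i^+\ge1$ and $H_i^-\in\{0\}\cup[1,\infty)$. Also $\EE H_i^+=\EE H_1^+\le1+C\eta$ and $\sum_i\EE H_i^-=\EE G\,\EE H_1^+$.

Apply the conditional Jensen inequality to $\phi_t$, and use \eqref{eq:conc} to split the sum and take out the factors $H^\pm$. Then replace each link $V$ by the corresponding $V^*$, and use \eqref{eq:hyp} with $k=n+1$. A product of $n$ variables $V^*$ is either $0$ or at least $e^{-nD}$. We obtain
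\[
\frac{\EE\phi_t(Y_{\ell'}/\ell^{1/\gamma})}{\EE G}\le\frac{2\eta}t+(1+C\eta)\lambda\int_0^\infty\phi_t(x)\,x^{-1-\theta}\sum_{\substack{n\ge0\\ \log x+nD\ge0}}\frac{(\lambda\Xi)^n(\log x+nD)^n}{n!}\,dx .
\]
Let $\mathcal N$ be a Poisson process of rate $\zeta$. By \eqref{eq:zeta}, the inner sum is at most
\[
x^\zeta\sum_n\PP\big(\mathcal N(\log x+nD)=n\big)\le x^\zeta\sum_{n\ge0}\PP(\mathcal N(nD)=n)\le x^\zeta\sum_{n\ge0}(e\zeta D)^n=\frac{x^\zeta}{1-ezs}.
\]
The first inequality here is the Markov property at the first $n$ for which the event occurs.

Put $\theta'=\theta-\zeta$, replace $t$ by $te^D$, and multiply by $k_{\ell'}\EE G=k_\ell e^{\alpha\Delta}$. Since $\alpha\Delta-\theta'D=(b+z)s$ and $\alpha\Delta-D=-(1-2\alpha)\Delta$,
\[
k_{\ell'}\EE\phi_t\Big(\frac{Y_{\ell'}}{\ell'^{1/\gamma}}\Big)\le\frac{Ce^{-(1-2\alpha)\Delta}}t+(1+o(1))\,\gamma c_u^{-\gamma}\,\frac{a\eps\,e^{(b+z)s}}{1-ezs}\int_0^\infty\phi_t(x)x^{-1-\theta'}dx .
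\]
The first term is $o(\eps)\,t^{-\theta'}$ uniformly in $t\ge1$, because $\alpha<1/2$. The assumption on $a'$ finishes the proof.\qed

\subsection{Proof of \eqref{eq:goal5}}
By the tail assumption on $\omega$, uniformly in $t\ge R$,
\[
\EE\phi_t(Y_1)\le\frac\beta t+\beta\,\EE[\omega_+\phi_{t/\beta}(\omega_+)]\le\beta^2t^{-\kappa}+(1+o(1))\frac{\gamma C_\omega\beta^\gamma t^{-\kappa}}{\kappa(1-\kappa)}.
\]
So for every $\delta>0$, $\mathrm{UB}(0,(1+\delta)\eps,0)$ holds for small $\beta$.

Fix $0<t_*<\pi/\sqrt2$, and consider the system
\[
\dot a=a(b+\delta),\qquad\dot b=(1+\delta)a,\qquad a(0)=1+\delta,\qquad b(0)=0 .
\]
For $\delta=0$ its solution is $b(t)=\sqrt2\tan(t/\sqrt2)$, $a=\dot b$. We can therefore fix $\delta>0$ so that the solution exists on $[0,t_*]$. The Euler scheme with step $s=t_*/J$ and the same initial data,
\[
a_{j+1}=a_j+a_j(b_j+\delta)s,\qquad b_{j+1}=b_j+z_j,\qquad z_j:=(1+\delta)a_js,
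\]
is then bounded for $j\le J$, uniformly in large $J$. Since $e^{(b_j+z_j)s}/(1-ez_js)=1+b_js+O(s^2)$, we can fix $J$ so that every step satisfies the hypotheses of Proposition \ref{prop:up}.

After $J$ steps we get $\mathrm{UB}(t_*/\sqrt\eps,a_J\eps,b_J\sqrt\eps)$. With $\ell=e^{t_*/\sqrt\eps}$, this gives $\PP(Y_\ell>R\ell^{1/\gamma})\to0$. As $Y_{\lfloor\ell\rfloor}\le Y_\ell$, Lemma \ref{lem:loc} applies with $N=\lfloor\ell\rfloor$ and $t=R\ell^{1/\gamma}$. It yields $h_c(\beta)\le CR\,\ell^{-\alpha}\log\ell$. Since $\sqrt\eps\log R\to0$, letting $t_*\uparrow\pi/\sqrt2$ proves \eqref{eq:goal5}.\qed

\section{Critical point shift, lower bound}\label{sec:low}
To complete the proof of Theorem \ref{thm:2} we need
\begin{equation}\label{eq:goal6}
\liminf_{\beta\downarrow0}\sqrt\eps\log h_c(\beta)\ge-\alpha\pi/\sqrt2 .
\end{equation}
We construct patterns that are rare in the environment and comparatively frequent on the spine. The steps between scales are now much smaller than in Section \ref{sec:up}, so that it suffices to merge two patterns at a time. The symbols $\Delta,\eta,\zeta$ take new values.

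Fix a small $\delta\in(0,1)$, and let $\sigma:=e^{-(1+\alpha)\delta/2}$, so that $e^{-\delta}<\sigma<e^{-\alpha\delta}$. Put
\begin{gather*}
n:=\lceil e^{\alpha\eps^{-1/4}}\rceil,\qquad\Delta:=\alpha^{-1}\log n\sim\eps^{-1/4},\qquad\eta:=\eps^{1/3},\\
m_j:=j\Delta,\qquad r_j:=n^j=e^{\alpha m_j},\qquad\ell_j:=\eps^{-1/\alpha}e^{m_j},\qquad y_j^*:=20\eps^{-1/2}-m_j .
\end{gather*}
By \eqref{eq:basic}, $\bP(\tau_{r_j}>\ell_j/2)\le C\eps$.

A \emph{$j$-group} consists of $r_j$ consecutive points of the spine, each with the gap that precedes it. Its \emph{length} is the sum of these gaps. A \emph{score} is a measurable function $\fs$ from patterns to $[-\infty,\infty)$. If a $j$-group has length at most $\ell_j$, its score $X$ is the largest score of a pattern that it contains. Otherwise $X=-\infty$.

We say that $\mathrm{LB}(j,A,B)$ holds if there is a score such that, with $f(y):=Ae^{B(y-m_j)}$,
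\begin{align}
\Lambda(\fs>y)&\le f(y)e^{-y}&&\text{for }y\ge m_{j+1},\label{eq:LBa}\\
\PP(X>y)&\ge\frac{r_j}{\alpha c_u}f(y)e^{-\alpha y}&&\text{for }m_{j+1}\le y\le y_j^* .\label{eq:LBb}
\end{align}

\begin{Prop}\label{prop:low}
For small $\beta$ the following holds. If $m_j\le4\eps^{-1/2}$, $0<A\le\eps\log^5(1/\eps)$ and $0\le B\le\sqrt\eps\log^2(1/\eps)$, then
\[
\mathrm{LB}(j,A,B)\quad\Longrightarrow\quad\mathrm{LB}\big(j+1,\ Ae^{B\Delta-\eta},\ B+\sigma A\Delta\big).
\]
\end{Prop}

\subsection{Proof of Proposition \ref{prop:low}}
All error terms below are uniform in $j,A,B$ and $y$. Write $m=m_j$, $m'=m_{j+1}$, $r=r_j$ and $\zeta=\sigma A\Delta$. For a pattern $\pi$, let $\hat\fs(\pi)$ be the maximum of $\fs(\pi)$ and of
\[
\fs(\pi_1)+\fs(\pi_2)-\max(\log g,m)-\delta
\]
over all decompositions $\pi=(\pi_1,g,\pi_2)$ that satisfy the side constraint
\[
\min(\fs(\pi_1),\fs(\pi_2))>m'\ge\log g .
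\]

Let $y=m'+x$ with $x\ge\Delta$. For $v\in[e^m,e^{m'}]$ put $z(v):=x+\delta+\log v-m'$, so that
\begin{equation}\label{eq:z}
x-\Delta\le z(v)\le x+1,\qquad Af(y)\le f(m')^2e^{Bz(v)}\le(1+o(1))Af(y).
\end{equation}
The last bound uses $B\Delta\to0$. If $E_1,E_2$ are independent exponential variables of rate $\rho$, then
\begin{equation}\label{eq:hyp2}
\PP(E_1+E_2>z)=(1+\rho z)e^{-\rho z},\qquad z\ge0 .
\end{equation}

\smallskip\emph{Step 1: counting pairs in the environment.}
By \eqref{eq:LBa}, the tails of $\fs-m'$ under $\Lambda$ on $\{\fs>m'\}$ are at most $f(m')e^{-m'}$ times those of an exponential variable of rate $1-B$. Fix $g\le e^{m'}$ and let $v=\max(g,e^m)$. By \eqref{eq:hyp2} and \eqref{eq:z}, the admissible triples $(\pi_1,g,\pi_2)$ with combined score above $y$ have measure at most
\[
f(m')^2e^{-2m'}(1+z(v))e^{-(1-B)z(v)}\le(1+o(1))\,Af(y)e^{-y-\delta}\,\frac xv .
\]
The sum of $1/v$ over $g$ is at most $\Delta+2$. Since $e^{-\delta}<\sigma$, it follows that
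\begin{equation}\label{eq:newa}
\Lambda(\hat\fs>y)\le f(y)e^{-y}(1+\zeta x)\le f(y)e^{\zeta x}e^{-y}.
\end{equation}

\smallskip\emph{Step 2: finding pairs on the spine.}
Assume also that $y\le y_{j+1}^*+1$. A $(j+1)$-group is made of $n$ independent $j$-groups, with scores $X_1,\dots,X_n$. Let $\hat X$ be its score with respect to $\hat\fs$.

By \eqref{eq:LBb}, we can attach to each $j$-group a variable $X_i'\le X_i$, keeping the groups i.i.d., with the following law. With probability
\[
p:=\frac r{\alpha c_u}f(m')e^{-\alpha m'}=\frac{f(m')}{\alpha c_un}
\]
the group is \emph{heavy}, and then $X_i'=\min(m'+E_i,y_j^*)$ with $E_i$ exponential of rate $\alpha-B$. Otherwise $X_i'=-\infty$. A heavy group has length at most $\ell_j$, and $\ell_j\le e^{m'}\le\ell_{j+1}/2$.

Call a collection of these $j$-groups \emph{quiet} if none of them is heavy and their total length is at most $\ell_{j+1}/2$. Any fixed collection is quiet with probability at least $1-np-C\eps=1-o(\eta)$. Set
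\[
\Pi:=\frac{nr}{\alpha c_u}f(y)e^{-\alpha y}.
\]
We exhibit disjoint events, indexed by the set of heavy groups, on which $\hat X>y$.

First, suppose that one group has $X_i'>y$ and the others form a quiet collection. These events have total probability at least $(1-o(\eta))\Pi$.

Second, fix two groups separated by $d$ others, where $e^{\sqrt\Delta}\le d\le ne^{-\sqrt\Delta}$. Let $\Theta$ be $2\ell_j$ plus the total length of the $d$ middle groups. Let $\mathcal G$ be the event that no middle group is heavy and $\Theta\le e^{m'}$. Uniformly in $d$ we have $\ell_j\ll(dr)^{1/\alpha}\ll e^{m'}$. Hence $\Theta/(dr)^{1/\alpha}$ converges in law to $\mathcal S$, and $\PP(\mathcal G)\to1$. Fatou's lemma and \eqref{eq:stable} give
\begin{equation}\label{eq:Theta}
\EE[\Theta^{-\alpha};\mathcal G]\ge(1-o(1))\frac{c_u}{\alpha dr}.
\end{equation}

Suppose that $\mathcal G$ occurs, that the two chosen groups are heavy, that their exponential variables sum to more than $z(\Theta)$, and that the outer groups form a quiet collection. The total length is then at most $\ell_{j+1}$. The best patterns of the two heavy groups are separated by a gap of at most $\Theta\in[e^m,e^{m'}]$. Their concatenation has $\hat\fs>y$; the truncation at $y_j^*$ does not affect this, since $z(\Theta)<y_j^*-m'$. So $\hat X>y$.

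By independence, \eqref{eq:hyp2}, \eqref{eq:z} and \eqref{eq:Theta}, this event has probability at least
\begin{multline*}
(1-o(1))\,p^2\,\alpha(x-\Delta)\,\EE\big[e^{-(\alpha-B)z(\Theta)};\mathcal G\big]\\
\ge(1-o(1))\Big(\frac r{\alpha c_u}\Big)^2Af(y)e^{-\alpha(y+\delta)}\,\alpha(x-\Delta)\,\frac{c_u}{\alpha dr}.
\end{multline*}
For each $d$ there are $n-d-1\sim n$ pairs, and the sum of $1/d$ over our range is asymptotic to $\alpha\Delta$. These events therefore have total probability at least
\[
(1-o(1))\,\Pi\,e^{-\alpha\delta}A\Delta(x-\Delta)\ge\Pi\,\zeta(x-\Delta).
\]
Both $\zeta\Delta$ and $(\zeta x)^2$ are $O(\eps^{1/2}\log^{10}(1/\eps))=o(\eta)$. Adding the two contributions, we conclude that
\begin{equation}\label{eq:newb}
\PP(\hat X>y)\ge\Pi\,(1+\zeta x-o(\eta))\ge(1-o(\eta))\,\frac{r_{j+1}}{\alpha c_u}f(y)e^{\zeta x}e^{-\alpha y}.
\end{equation}

\smallskip\emph{Step 3: matching the two bounds.}
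Let $B'=B+\zeta$, so that $f(y)e^{\zeta x}=Ae^{B\Delta}e^{B'(y-m')}$. Take $\hat\fs-\eta/(1-B')$ as the new score. This multiplies the right side of \eqref{eq:newa} by $e^{-\eta}$. It multiplies the right side of \eqref{eq:newb} by $e^{-\eta(\alpha-B')/(1-B')}\ge e^{-\alpha\eta}$. For small $\beta$ we have $(1-o(\eta))e^{-\alpha\eta}\ge e^{-\eta}$. So \eqref{eq:LBa} and \eqref{eq:LBb} hold at level $j+1$ with the stated parameters.\qed

\subsection{Proof of \eqref{eq:goal6}}
Give the one-point pattern $(x)$ the score $\gamma\log(c_ux)-\delta$, and give all other patterns the score $-\infty$. Uniformly in $y\ge\Delta$,
\[
\Lambda(\fs>y)\sim\eps e^{-\delta}e^{-y},\qquad\PP(X>y)\sim\frac\eps{\alpha c_u}e^{-\alpha\delta}e^{-\alpha y}.
\]
So $\mathrm{LB}(0,\sigma\eps,0)$ holds for small $\beta$. Let $s:=\Delta\sqrt\eps\sim\eps^{1/4}$ and $\mathsf b:=\log^2(1/\eps)$. Define
\[
a_0=\sigma,\qquad b_0=0,\qquad a_{j+1}=a_je^{b_js-\eta},\qquad b_{j+1}=b_j+\sigma a_js .
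\]
Let $J$ be the first index with $b_J>\mathsf b$ or $Js>4$.

For $j<J$ we have $a_{j+1}-a_j\le2a_jb_js\le(b_{j+1}^2-b_j^2)/\sigma$. Hence $a_j\le1+\mathsf b^2/\sigma$ for $j<J$. Proposition \ref{prop:low} therefore applies at each step, and $\mathrm{LB}(J,a_J\eps,b_J\sqrt\eps)$ holds. The increments $b_{j+1}-b_j$, $j<J$, are $O(s\mathsf b^2)$, and the sum of their squares is $O(s\mathsf b^3)=o(1)$.

Next we bound $J$. Since $J\eta\to0$, we have $\bar a_j:=a_je^{j\eta}\sim a_j$ for $j\le J$. Also $\sigma(\bar a_{j+1}-\bar a_j)\ge\sigma a_jb_js=b_j(b_{j+1}-b_j)$. Summing gives $\sigma\bar a_j\ge\sigma^2+b_j^2/2-o(1)$. Consequently
\[
Js=\sum_{j<J}\frac{b_{j+1}-b_j}{\sigma a_j}\le(1+o(1))\int_0^\infty\frac{dv}{\sigma^2+v^2/2}=(1+o(1))\frac\pi{\sqrt2\,\sigma}.
\]
For small $\delta$ this is less than $4$. So $b_J>\mathsf b$, and $b_J\sim\mathsf b$.

Finally, take $y:=m_J+\delta/\sqrt\eps$, which lies in $[m_{J+1},y_J^*]$. At level $J$ we have $f(y)=a_J\eps\,e^{\delta b_J}$, so $\log f(y)\sim\delta\log^2(1/\eps)$. With the score at level $J$, apply Lemma \ref{lem:deloc} to
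\[
\mathcal C=\{\fs>y\},\qquad r=r_J,\qquad N=\lfloor e^y/(6f(y))\rfloor .
\]
Here $N\to\infty$ and $\log N=O(\eps^{-1/2})$. By \eqref{eq:LBa}, $6N\Lambda(\mathcal C)\le1$. By \eqref{eq:LBb},
\[
\frac q{r\wb K(N)}\ge cf(y)^{1-\alpha}\gg\log^3N .
\]
The lemma gives $h_c(\beta)\ge\wb K(2N)/2\ge ce^{-\alpha y}$. Since $\sqrt\eps\,y=Js+\delta$,
\[
\liminf_{\beta\downarrow0}\sqrt\eps\log h_c(\beta)\ge-\alpha\Big(\frac\pi{\sqrt2\,\sigma}+\delta\Big).
\]
Letting $\delta\downarrow0$ proves \eqref{eq:goal6}. With \eqref{eq:goal5} and \eqref{eq:eps}, this proves Theorem \ref{thm:2}.\qed

\end{document}
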